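\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Dimension-free robustness of heavy-tailed $p$-value combination
under arbitrary Gaussian correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy-tailed combination tests add $n$ transformed $p$-values, each distributed
as a regularly varying variable $U$ of index $\gamma$, and approximate the null
tail $P(T>t)$ of the sum by $nP(U>t)$. Fang, Chang, Park and Tseng justified
this as $t\to\infty$ for fixed $n$ and a fixed correlation matrix $\Sigma$. For
two-sided $p$-values from jointly normal $z$-scores, we obtain results that
hold for all $n$ and $\Sigma$ at once. When $\gamma<1/2$, the approximation
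becomes an inequality: under a von Mises condition, $P(T>t)\le nP(U>t)$ above a
threshold that depends only on the law of $U$. The range $\gamma<1/2$ is sharp.
For $\sum_i p_i^{-\eta}$ with $\eta\ge2.57$ no threshold is needed. When
$\gamma<1$, we give a first-order formula for $P(T>t)$, uniform in $n$,
$\Sigma$ and the weights; for bounded $n$ it holds for every $\gamma$. We
deduce that the test calibrated under independence has worst-case size
$(1+o(1))\alpha$ if and only if $\gamma<1$. Finally, we show that pairwise
normality is not enough for such uniform guarantees.
\end{abstract}

\section{Introduction}

A standard way to test a global null hypothesis is to add transformed
$p$-values, $T=\sum_{i=1}^n g(p_i)$, where $g(p)=F^{-1}(1-p)$ and $F$ is the
distribution of a random variable $U$. When the $p$-values are correlated in an
unknown way, as for neighboring markers in an association study, a heavy-tailed
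$U$ is often chosen. The Cauchy method \citep{LX} and the harmonic mean method
\citep{W19} are the main examples. \citet{Fang} placed both in the family of
regularly varying distributions with index $\gamma>0$. For two-sided $p$-values
from pairwise normal $z$-scores without perfect correlations, their main
theorem states that
\begin{equation}\label{eq:fang}
P(T>t)\sim nP(U>t),\qquad t\to\infty.
\end{equation}
They also showed that $n$ becomes $m^\gamma+n-m$ when $m$ scores are perfectly
correlated. In both statements, $n$ and the correlation matrix $\Sigma$ are
fixed before $t$ grows, so neither bounds the size of a test when $\Sigma$ is
unknown. Those authors describe as ideal a bound $c\alpha$ on the size at
nominal level $\alpha$, with $c$ free of $n$ and $\Sigma$, and note that it is
not available in general.

Related guarantees fall into three categories. The first is asymptotic and
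restricts the dependence. For fixed $n$, \citet{GJW} made \eqref{eq:fang}
uniform over $|\rho_{ij}|\le\rho_0<1$, and obtained asymptotic validity for
$\gamma\le1$ when correlations equal to $\pm1$ are also allowed. \citet{GMWW}
and \citet{CGSS} treated a fixed multivariate regularly varying dependence
structure. \citet{LX}, \citet{Long} and \citet{Rho} let $n$ grow under further
conditions, and \citet{Tian} and \citet{Ota} studied equicorrelated normal
scores. The second category allows arbitrary dependence and pays for it. For
$g(p)=p^{-1/\gamma}$ with $\gamma<1$, \citet{VW} proved
$P(T>t)\le nP(U>t)/(1-\gamma)$, with a constant that is optimal as
$n\to\infty$. \citet{W20,W21} compared this with calibration under independence
and proposed the L\'evy method, which has $\gamma=1/2$. The third category
consists of exact inequalities for every Gaussian correlation matrix. The
classical one is that of \citet{Sidak} for the minimum $p$-value. Recently
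\citet{Zhang} proved the Simes inequality for every $\Sigma$ at levels below a
cutoff that depends on $n$.

In this paper we bring regularly varying methods into the third category, with
a cutoff that does not depend on $n$. For $\gamma<1/2$ we replace ``$\sim$'' in
\eqref{eq:fang} by ``$\le$'', simultaneously for all $n$ and $\Sigma$. For
$\gamma<1$ we find the uniform version of \eqref{eq:fang}, and we show that the
ideal bound of \citet{Fang} holds exactly in this range, with $c\to1$ as
$\alpha\to0$. We assume joint normality, which is stronger than their pairwise
normality, and we prove that the weaker assumption would not suffice.

Section \ref{s:pareto} gives explicit bounds for the Pareto methods. Section
\ref{s:main} states the theorems for the regularly varying family, and Section
\ref{s:disc} discusses what remains open. The proofs are in the appendices.

\section{Finite-sample bounds for the Pareto methods}\label{s:pareto}

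Throughout, $p_i=p(X_i)$, where $p(x)=2\bar\Phi(|x|)$ and $\bar\Phi=1-\Phi$.
Except in Section \ref{s:pair}, $X\sim N(0,\Sigma)$ for an arbitrary, possibly
singular, correlation matrix $\Sigma=(\rho_{ij})$. For weights $w_i>0$ and a
threshold $t>0$, write
\[
U_i=g(p_i),\qquad T=\sum_{i=1}^n w_iU_i,\qquad
a_i=P(w_iU>t),\qquad A=\sum_{i=1}^n a_i .
\]
With unit weights, $A=nP(U>t)$. We begin with $g(p)=p^{-\eta}$, the Box--Cox
method $BC_\eta$ of \citet{Fang}, for which $U$ is Pareto with index
$\gamma=1/\eta$.

\begin{prop}\label{p:all}
Let $g(p)=p^{-\eta}$, where $\gamma=1/\eta<1$ satisfies
\begin{equation}\label{eq:g0}
\gamma\int_0^1\frac{s^{-\gamma}}{1+s}\,ds\le\frac12 .
\end{equation}
This holds for all $\eta\ge2.57$. Then $P(T>t)\le A$ for all $n$, $w$, $\Sigma$
and $t$.
\end{prop}

For example, $n(\sum_ip_i^{-3})^{-1/3}$ is a valid $p$-value at every level
under every Gaussian correlation. For $n\ge2$ it is strictly smaller than the
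Bonferroni $p$-value $n\min_ip_i$. For the other $\eta>1$, a correction that
disappears at small levels is enough.

\begin{prop}\label{p:explicit}
Let $g(p)=p^{-\eta}$ with $\eta>1$. For $0<\alpha<1$ put
$\lambda_\alpha=\phi(\Phi^{-1}(1-\alpha))/\alpha$. For all $n$, $w$, $\Sigma$
and $t$,
\[
A\le\alpha\exp\Big\{-\frac1{(\eta-1)^2\lambda_\alpha^2}\Big\}
\quad\text{implies}\quad P(T>t)\le\alpha .
\]
\end{prop}

For $\eta=2$ the correction factor is about $1.27$ at $\alpha=0.05$ and $1.04$
at $\alpha=10^{-6}$. The factor of \citet{VW} for arbitrary dependence is $2$.

\section{Uniform properties of regularly varying methods}\label{s:main}

\subsection{Conditions}

Write $\bar F=1-F$. We say that $F\in\mathcal R_{-\gamma}$ if
$\bar F(st)/\bar F(t)\to s^{-\gamma}$ as $t\to\infty$ for every $s>0$. We use
the following conditions.

\medskip
\noindent\textbf{(A1)} $X\sim N(0,\Sigma)$ for some correlation matrix
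$\Sigma$.\\
\textbf{(A2)} $g(p)=F^{-1}(1-p)$, where $F^{-1}$ is the left-continuous inverse
of some $F\in\mathcal R_{-\gamma}$, $\gamma>0$.\\
\textbf{(A3)} $F(-t)=O(\bar F(t))$ as $t\to\infty$.\\
\textbf{(A4)} (\emph{von Mises condition}) $F$ has a density $f$ on some
half-line $(t_1,\infty)$, and $tf(t)/\bar F(t)\to\gamma$.

\medskip
Condition (A3) is implied by the balance condition of \citet{Fang}. Condition
(A4) is used only in Theorem \ref{t:exact}. It holds for the Pareto, Fr\'echet,
inverse gamma, log-gamma and Student distributions.

\subsection{An exact tail inequality}

\begin{theorem}\label{t:exact}
(i) Assume (A1), (A2) and (A4) with $\gamma<1/2$. There is a constant $t_0$,
depending only on $F$, such that for all $n$, $w$ and $\Sigma$,
\begin{equation}\label{eq:exact}
P(T>t)\le\sum_{i=1}^nP(w_iU>t)\qquad\text{whenever } t\ge t_0\max_iw_i .
\end{equation}
(ii) The range $\gamma<1/2$ cannot be enlarged. With $n=2$, unit weights and
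$\Sigma=I$, the inequality fails for all large $t$ if $U\ge0$ satisfies (A2)
with $\gamma>1/2$. It also fails for all large $t$ if $g(p)=p^{-2}+2$, which
satisfies (A2) and (A4) with $\gamma=1/2$.
\end{theorem}

With unit weights, the test that rejects when $T>g(\alpha/n)$ therefore has
size at most $\alpha$ once $\alpha/n$ is below a constant determined by $F$.
This covers small levels in every dimension, and every level in high dimension.

\medskip
\noindent\underline{Remark}: The index $1/2$ is familiar under independence.
The second-order term of a convolution tail changes sign there \citep{OW}, and
the inequality in \eqref{eq:exact} for independent Pareto variables of index
$1/2$ appears in \citet[Lemma 5]{One}. The difficulty here is that two-sided
Gaussian $p$-values need not be positively regression dependent. As in the
arguments of \citet{BY} and \citet{BR} for that kind of dependence, we charge
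each rejection to individual coordinates. We then show that the lack of
monotonicity costs less than the gain in \v{S}id\'ak's inequality.

\subsection{Uniform tail approximation and robustness to dependence}

Let $\pi_i=w_iU_i^+/\sum_jw_jU_j^+$ be the share of the $i$th term in the
positive part of the sum. It is well defined when $w_iU_i>t$.

\begin{theorem}\label{t:formula}
Assume (A1)--(A3). If $\gamma<1$, then as $A\to0$, uniformly in $n$, $w$, $t$
and $\Sigma$,
\begin{equation}\label{eq:formula}
P(T>t)=\sum_{i=1}^n a_i\,E\big(\pi_i^{1-\gamma}\,\big|\,w_iU_i>t\big)+o(A).
\end{equation}
In particular, $P(T>t)\le(1+o(1))A$. If $\gamma\ge1$, then \eqref{eq:formula}
holds for each fixed $n$, uniformly in $w$, $t$ and $\Sigma$.
\end{theorem}

For fixed $w$ and $\Sigma$, a large term is asymptotically accompanied only by
the terms perfectly correlated with it. A block $B$ of such terms, with total
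weight $w_B$, has $\pi_i\to w_i/w_B$ and contributes
$\sum_{i\in B}w_i^\gamma(w_i/w_B)^{1-\gamma}\bar F(t)=w_B^\gamma\bar F(t)$.
These are the constants in Theorems 1 and 2 of \citet{Fang}. Formula
\eqref{eq:formula} also covers the transition between those theorems, where
correlations approach $\pm1$ as $t$ grows. For $\gamma=1$ and fixed $n$, it
gives $P(T>t)\sim A$ uniformly over all correlation matrices. The formula has
the form known from multivariate regular variation \citep{GMWW,CGSS}. The new
point is that the scaling behind it holds along every sequence of Gaussian
models.

The next result gives the sharp polynomial range of $n$ in which
\eqref{eq:fang} itself remains true.

\begin{corollary}\label{c:range}
Assume (A1)--(A3) with $\gamma<1$ and unit weights, and let $0<\rho<1$. If
$0<\theta<\gamma(1-\rho)$, then \eqref{eq:fang} holds uniformly over
$n\le t^\theta$ and $\max_{i\ne j}|\rho_{ij}|\le\rho$. If
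$\gamma(1-\rho)<\theta<\gamma$, $n=\lfloor t^\theta\rfloor$ and
$\rho_{ij}=\rho$ for all $i\ne j$, then $P(T>t)=o(nP(U>t))$.
\end{corollary}

We now turn to the ideal robustness property. With unit weights, let
$t_{\alpha,n}=\inf\{t:P_I(T>t)\le\alpha\}$ be the critical value under
independence, and define the worst-case size
\[
\operatorname{size}(\alpha)=\sup_{n\ge1}\ \sup_\Sigma\ P_\Sigma(T>t_{\alpha,n}).
\]

\begin{theorem}\label{t:ideal}
Under (A1)--(A3),
\[
\lim_{\alpha\to0}\frac{\operatorname{size}(\alpha)}{\alpha}=
\begin{cases}1,&\gamma<1,\\ \infty,&\gamma\ge1.\end{cases}
\]
If $\gamma=1$, then $\operatorname{size}(\alpha)\ge2\bar\Phi(2)>0.045$ for
every $0<\alpha<1$.
\end{theorem}

Inflation at a fixed level under equicorrelation was pointed out by
\citet{Goeman} for the harmonic mean and studied by \citet{Ota} for the Cauchy
method. Theorem \ref{t:ideal} shows that no other distribution of index one
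satisfying (A3) avoids it, while every heavier regularly varying tail does so
at small levels.

\subsection{Pairwise normality is not sufficient}\label{s:pair}

\begin{theorem}\label{t:pair}
Assume (A2) with $U\ge0$, and take unit weights. There are $n$ and $c>0$ with
the following property. For every large $t$ there is a vector
$X\in\mathbb R^n$, all of whose pairs are standard bivariate normal with a
common correlation in $(0,1)$, such that $P(T>t)\ge(1+c)\,nP(U>t)$.
\end{theorem}

Thus Theorem \ref{t:exact}(i), and Theorem \ref{t:formula} for $\gamma\le1$,
become false if (A1) is weakened to pairwise normality, even for fixed $n$.
This includes the harmonic mean method.

\section{Discussion}\label{s:disc}

Under unknown Gaussian correlation, the regularly varying family has two
thresholds. Below $\gamma=1/2$, the usual approximation is an upper bound for
the tail beyond a fixed point. Below $\gamma=1$, it is an asymptotic upper
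bound uniformly in the dimension. From $\gamma=1$ on, the relative inflation of
the type I error is unbounded. This complements the conclusion of \citet{Fang}:
index one is the choice that is neither conservative nor liberal for fixed $n$,
whereas a guarantee for all $n$ requires a smaller index and accepts
conservativeness under strong correlation.

Two questions are left open. First, our proof does not give a practical value
of $t_0$ in Theorem \ref{t:exact}, so Propositions \ref{p:all} and
\ref{p:explicit} are the results to use numerically. Second, we expect
Proposition \ref{p:all} to hold for all $\eta\ge2$, but we have not proved it.
It is false for $\eta<2$. For $\eta>2$ outside \eqref{eq:g0} we have it only
beyond $t_0$, and for $\eta=2$ only up to the factor in Proposition
\ref{p:explicit}.

\begin{thebibliography}{99}\small
\bibitem[Anderson(1955)]{And} Anderson, T. W. (1955). The integral of a
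symmetric unimodal function over a symmetric convex set and some probability
inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem[arXiv:2612.09081(2026)]{One} arXiv:2612.09081 (2026). One pays for
all: mutually beneficial risk sharing for infinite-mean losses.
\bibitem[Benjamini and Yekutieli(2001)]{BY} Benjamini, Y. and Yekutieli, D.
(2001). The control of the false discovery rate in multiple testing under
dependency. \emph{Ann. Statist.} 29, 1165--1188.
\bibitem[Bingham et~al.(1987)]{BGT} Bingham, N. H., Goldie, C. M. and Teugels,
J. L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem[Blanchard and Roquain(2008)]{BR} Blanchard, G. and Roquain, E. (2008).
Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} 2,
963--992.
\bibitem[Chakraborty et~al.(2025)]{CGSS} Chakraborty, P., Guo, F. R., Shedden,
K. and Stoev, S. (2025). On the universal calibration of heavy-tailed
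combination tests. arXiv:2509.12066.
\bibitem[Ehrhard(1983)]{Ehr} Ehrhard, A. (1983). Sym\'etrisation dans l'espace
de Gauss. \emph{Math. Scand.} 53, 281--301.
\bibitem[Fang et~al.(2021)]{Fang} Fang, Y., Chang, C., Park, Y. and Tseng,
G. C. (2021). Heavy-tailed distribution for combining dependent $p$-values with
asymptotic robustness. arXiv:2103.12967.
\bibitem[Goeman et~al.(2019)]{Goeman} Goeman, J. J., Rosenblatt, J. D. and
Nichols, T. E. (2019). The harmonic mean $p$-value: strong versus weak control,
and the assumption of independence. \emph{Proc. Natl. Acad. Sci.} 116,
23382--23383.
\bibitem[Gozlan et~al.(2017)]{GMRS} Gozlan, N., Madiman, M., Roberto, C. and
Samson, P.-M. (2017). Deviation inequalities for convex functions motivated by
the Talagrand conjecture. arXiv:1706.08688.
\bibitem[Gui et~al.(2023)]{GJW} Gui, L., Jiang, Y. and Wang, J. (2023).
Aggregating dependent signals with heavy-tailed combination tests.
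arXiv:2310.20460.
\bibitem[Gui et~al.(2025)]{GMWW} Gui, L., Mao, T., Wang, J. and Wang, R.
(2025). Validity and power of heavy-tailed combination tests under asymptotic
dependence. arXiv:2508.05818.
\bibitem[H\"usler and Reiss(1989)]{HR} H\"usler, J. and Reiss, R.-D. (1989).
Maxima of normal random vectors: between independence and complete dependence.
\emph{Statist. Probab. Lett.} 7, 283--286.
\bibitem[Liu and Xie(2020)]{LX} Liu, Y. and Xie, J. (2020). Cauchy combination
test: a powerful test with analytic $p$-value calculation under arbitrary
dependency structures. \emph{J. Amer. Statist. Assoc.} 115, 393--402.
\bibitem[Long et~al.(2023)]{Long} Long, M., Li, Z., Zhang, W. and Li, Q.
(2023). The Cauchy combination test under arbitrary dependence structures.
\emph{Amer. Statist.} 77, 134--142.
\bibitem[Omey and Willekens(1986)]{OW} Omey, E. and Willekens, E. (1986).
Second order behaviour of the tail of a subordinated probability distribution.
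\emph{Stochastic Process. Appl.} 21, 339--353.
\bibitem[Ota(2026)]{Ota} Ota, H. (2026). Fixed-level calibration of the Cauchy
combination test. arXiv:2603.22668.
\bibitem[Rho(2024)]{Rho} Rho, Y. (2024). Heavy-tailed $p$-value combinations
from the perspective of extreme value theory. arXiv:2402.03197.
\bibitem[\v{S}id\'ak(1967)]{Sidak} \v{S}id\'ak, Z. (1967). Rectangular
confidence regions for the means of multivariate normal distributions.
\emph{J. Amer. Statist. Assoc.} 62, 626--633.
\bibitem[Slepian(1962)]{Slep} Slepian, D. (1962). The one-sided barrier problem
for Gaussian noise. \emph{Bell System Tech. J.} 41, 463--501.
\bibitem[Tian et~al.(2021)]{Tian} Tian, J., Chen, X., Katsevich, E., Goeman, J.
and Ramdas, A. (2021). Large-scale simultaneous inference under dependence.
arXiv:2102.11253.
\bibitem[Vovk and Wang(2020)]{VW} Vovk, V. and Wang, R. (2020). Combining
$p$-values via averaging. \emph{Biometrika} 107, 791--808.
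\bibitem[Wilson(2019)]{W19} Wilson, D. J. (2019). The harmonic mean $p$-value
for combining dependent tests. \emph{Proc. Natl. Acad. Sci.} 116, 1195--1200.
\bibitem[Wilson(2020)]{W20} Wilson, D. J. (2020). Generalized mean $p$-values
for combining dependent tests: comparison of generalized central limit theorem
and robust risk analysis. \emph{Wellcome Open Res.} 5, 55.
\bibitem[Wilson(2021)]{W21} Wilson, D. J. (2021). The L\'evy combination test.
arXiv:2105.01501.
\bibitem[Zhang(2026)]{Zhang} Zhang, X. (2026). Exact Simes inequalities for
two-sided Gaussian tests. arXiv:2611.02513.
\end{thebibliography}

\appendix
\section{Technical arguments: proofs of the theorems}

We use four classical facts about a centered, possibly degenerate, Gaussian
vector $W$.
\begin{itemize}
\item \citet{And}: if $K$ is convex and symmetric and $v$ is a vector, then
$P(W+xv\in K)$ is a nonincreasing function of $|x|$.
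\item \citet{Sidak}: $P(|W_i|\le u_i\text{ for all }i)\ge\prod_iP(|W_i|\le u_i)$.
\item \citet{Ehr}: if $V$ is convex, then $v\mapsto\Phi^{-1}(P(V(W)\le v))$ is
concave.
\item \citet{Slep}: for fixed variances, $P(\max_iW_i>u)$ does not increase
when the correlations increase.
\end{itemize}

Given an index $\gamma$ and $a_1,\dots,a_n>0$ with sum $A$, define
\[
Y_i=(a_i/p_i)^{1/\gamma},\quad S=\sum_iY_i,\quad R_i=S-Y_i,\quad
J_i=\{(Y_i\wedge1)+(R_i\wedge1)-1\}^+ .
\]
Let $\nu(dy)=\gamma y^{-\gamma-1}dy$. The law of $Y_i$ is $a_i\nu$ restricted
to $[a_i^{1/\gamma},\infty)$. Since $-\log\bar\Phi$ is convex and increasing,
$\log Y_i$ is an even convex function of $X_i$. Hence $Y_i$, $R_i$, $S$ and
$\log S$ are even convex functions of $X$. For $\gamma<1$ and $s>0$,
\begin{equation}\label{eq:crude}
P(S>s)\le E\{(S/s)\wedge1\}\le\sum_iE\{(Y_i/s)\wedge1\}
\le\frac{As^{-\gamma}}{1-\gamma}.
\end{equation}
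Under (A2), $g(p)>s$ if and only if $p<\bar F(s)$. It follows that
\begin{equation}\label{eq:g}
g(s\bar F(\tau))/\tau\to s^{-1/\gamma}\qquad(\tau\to\infty,\ s>0).
\end{equation}

\subsection{Proof of Theorem \ref{t:exact}}

We need three lemmas. The second divides a rejection into charges $\psi_i$, and
the other two bound the expected charges.

\begin{lemma}\label{l:parts}
If $b>0$ and $\Lambda$ is nonnegative, bounded and nondecreasing on
$[b,\infty)$, then
\[
\int_b^\infty\{1(y>1)+y\Lambda'(y)-\gamma\Lambda(y)\}\,\nu(dy)\le1 .
\]
\end{lemma}

\begin{proof}
We have $\nu((1,\infty))=1$ and $\Lambda(y)\ge\int_b^y\Lambda'$. By Fubini's
theorem, $\gamma\int_b^\infty\Lambda\,d\nu\ge
\gamma\int_b^\infty\Lambda'(y)y^{-\gamma}dy=\int_b^\infty y\Lambda'\,d\nu$.
\end{proof}

Regard $S$, $R_i$ and $J_i$ as functions of $Y\in[0,\infty)^n$, and put
\begin{gather*}
D=\max_{0\le v\le1}\Big[\min\Big\{\sum_j(Y_j\wedge v),\,1+v\Big\}-2v\Big],
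\qquad c=\frac1{2-D},\\
\psi_i=1(Y_i>1)+c\,\big\{\gamma^{-1}Y_i\,1(Y_i<1<S)-J_i\big\}.
\end{gather*}
Here $0\le D\le1$, so $1/2\le c\le1$, and $0\le J_i\le Y_i\wedge1$. The
functions $D$, $c$ and $J_i$ are nondecreasing in each coordinate and
1-Lipschitz for the $\ell_1$ norm.

\begin{lemma}\label{l:charge}
If $\gamma\le1/2$ and no $Y_i$ equals $1$, then
\[
\sum_i\psi_i\ge1(\max_iY_i>1)+\frac1{2\gamma}\,1(\max_iY_i<1<S).
\]
\end{lemma}

\begin{proof}
If $S\le1$, all $\psi_i$ vanish. Let $S>1$ and $J=\sum_j(Y_j\wedge1)-1$. Then
$J_i=Y_i\wedge1\wedge J$.

Suppose first that $\max_iY_i<1$, so that $S=1+J$ and $\sum_iJ_i\le1+J$. We
have $\sum_iJ_i\le2J+D$. Indeed, for $J\le1$ take $v=J$ in the definition of
$D$, and for $J>1$ use $1+J\le2J$. Therefore
\[
\sum_i\psi_i\ge\frac{c}{2\gamma}\Big(2S-\sum_iJ_i\Big)
\ge\frac{c(2-D)}{2\gamma}=\frac1{2\gamma}.
\]

Now suppose that $N\ge1$ coordinates exceed $1$ and the others have sum $r$. If
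$N=1$, then $J=r$ and $\sum_iJ_i\le2r\le r/\gamma$, so $\sum_i\psi_i\ge1$. If
$N\ge2$, then $\sum_iJ_i\le N+r$, so $\sum_i\psi_i\ge N-c(N-r)$. At a
maximizing $v$ we have $D\le(N-2)v+r$ and $D\le1-v$. Adding $N-2$ times the
second inequality to the first gives $(N-1)D\le N-2+r$. This is the same as
$c(N-r)\le N-1$.
\end{proof}

\begin{lemma}\label{l:error}
Let $\gamma<1/2$ and $\varepsilon>0$. There is
$a_*=a_*(\gamma,\varepsilon)>0$ such that, under (A1),
$E\psi_i\le a_i+\varepsilon a_i(A-a_i)$ whenever $a_i\le a_*$.
\end{lemma}

\begin{proof}
Write $X_j=W_j+\rho_{ij}X_i$, where $W$ is centered Gaussian and independent of
$X_i$. Condition on $W$ and on the sign of $X_i$; this does not change the law
of $|X_i|$. Each $Y_j$, $j\ne i$, is then a nonnegative convex function
$y_j(x)$ of $x=|X_i|$. Moreover $Y_i=y$ corresponds to
$x(y)=\bar\Phi^{-1}(a_iy^{-\gamma}/2)$, for $y\ge b_0=a_i^{1/\gamma}$. Put
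\[
R_0=\sum_{j\ne i}y_j(0),\qquad
\Delta=\Big(\int_{b_0}^\infty\psi_i\,d\nu-1\Big)^+ ,
\]
so that $E\psi_i\le a_i(1+E\Delta)$.

Fix $b\in[b_0,1)$. For $y>b$, replace each $y_j$ by its running maximum
$\hat y_j=\max\{y_j(x'):x(b)\le x'\le x(y)\}$, and mark the resulting
quantities with hats. The function $\Lambda=\hat c\hat J_i/\gamma$ is
nondecreasing in $y$, and $\Lambda'\ge\gamma^{-1}\hat c\,1(y<1<\hat S)$ almost
everywhere. Lemma \ref{l:parts} gives $\int_b^\infty\hat\psi_i\,d\nu\le1$.

By convexity, $y_j(x')\le y_j(x)+(1-x'/x)y_j(0)$ for $0\le x'\le x$. Hence
\[
0\le\sum_{j\ne i}(\hat y_j-y_j)\le V(y):=\{1-x(b)/x(y)\}R_0 .
\]
The positive terms of $\psi_i$ can only increase under the replacement, so
\[
\psi_i-\hat\psi_i\le\hat c\hat J_i-cJ_i\le\min\{y,1,2V(y)\}.
\]
Taking $b=b_0$ and using
$\int_0^\infty(y\wedge m)\,d\nu=m^{1-\gamma}/(1-\gamma)$, we obtain
\begin{equation}\label{eq:e1}
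\Delta\le4(R_0\wedge1)^{1-\gamma}.
\end{equation}
For general $b$, use also $\psi_i\le y/\gamma$ on $[b_0,b]$ to obtain
\begin{equation}\label{eq:e2}
\Delta\le2b^{1-\gamma}+2\kappa R_0,\qquad
\kappa=\int_b^\infty\{1-x(b)/x(y)\}\,\nu(dy).
\end{equation}
For fixed $b$, the nonrandom number $\kappa$ tends to $0$ as $a_i\to0$. This
follows by dominated convergence, since $x(y)\sim\sqrt{2\log(1/a_i)}$ for each
fixed $y$.

The law of $R_0$ is that of $R_i$ given $X_i=0$. By Anderson's inequality and
\eqref{eq:crude}, $P(R_0>s)\le P(R_i>s)\le2(A-a_i)s^{-\gamma}$. Let $0<m<1$.
Use \eqref{eq:e2} when $m<R_0\le1/m$ and \eqref{eq:e1} otherwise. This yields
\[
E\Delta\le(A-a_i)\Big\{\frac{8m^{1-2\gamma}}{1-2\gamma}+8m^\gamma
+4m^{-\gamma}\big(b^{1-\gamma}+\kappa/m\big)\Big\}.
\]
Choose $m$, then $b$, then $a_*\le b^\gamma$, so that the expression in braces
is at most $\varepsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:exact}}]
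(i) We may assume $A\le1$. We first bound $P(S>1)$ for an arbitrary index
$\gamma<1/2$. Let $Q=P(\max_iY_i>1)$ and $B=\sum_{i\ne j}a_ia_j$. By
\v{S}id\'ak's inequality and inclusion--exclusion to third order,
\[
Q\le1-\prod_i(1-a_i)\le A-\frac B2+\frac{AB}6\le A-\frac B3 .
\]
Take $\varepsilon=(1-2\gamma)/3$ and suppose that all $a_i\le a_*$. Lemmas
\ref{l:charge} and \ref{l:error} give
$Q+\{P(S>1)-Q\}/(2\gamma)\le A+\varepsilon B$. Consequently
\begin{equation}\label{eq:par}
P(S>1)\le2\gamma A+(1-2\gamma)Q+\varepsilon B\le A .
\end{equation}

For general $F$, fix $\gamma'\in(\gamma,1/2)$. By (A4), $s^{\gamma'}\bar F(s)$
is eventually increasing and tends to infinity. So for all large $\tau$,
$\bar F(s)\le(\tau/s)^{\gamma'}\bar F(\tau)$ for $0<s\le\tau$. Apply this with
$\tau=t/w_i$, and define $Y_i$ with the index $\gamma'$. If
$0<s<U_i\wedge\tau$, then $p_i<\bar F(s)\le(\tau/s)^{\gamma'}a_i$, that is,
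$Y_i>s/\tau$. Hence $Y_i\ge(w_iU_i/t)\wedge1$. Also $w_iU_i>t$ implies
$Y_i>1$. Thus $T>t$ implies $S>1$. For $t_0$ large we have
$a_i\le\bar F(t_0)\le a_*$, and \eqref{eq:par} applies with $\gamma'$.

(ii) Let $a=\bar F(t)$. Since $U\ge0$,
$P(T>t)-2a=P(U_1\vee U_2\le t<T)-a^2$. Substitute $p_i=as_i$. By \eqref{eq:g}
and Fatou's lemma, $\liminf a^{-2}P(U_1\vee U_2\le t<T)$ is at least the area
of
\[
\{(s_1,s_2)\in(1,\infty)^2:\ s_1^{-1/\gamma}+s_2^{-1/\gamma}>1\}.
\]
At $\gamma=1/2$ the area is $\int_1^\infty\{s(s^2-1)^{-1/2}-1\}\,ds=1$, and for
$\gamma>1/2$ it is strictly larger. For $g(p)=p^{-2}+2$ and $t>6$, direct
integration gives $P(T>t)=2\sqrt{t-5}/(t-4)$. This exceeds
$2\bar F(t)=2/\sqrt{t-2}$, because $(t-5)(t-2)>(t-4)^2$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:formula} and Corollary \ref{c:range}}

Let $\lambda(z)=\phi(z)/\bar\Phi(z)$. Jensen's inequality applied to
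$\bar\Phi(z+d)=\int_z^\infty\phi(x)e^{-dx-d^2/2}dx$ gives
\begin{equation}\label{eq:mills}
\bar\Phi(z+d)\ge\bar\Phi(z)\exp\{-\lambda(z)d-d^2/2\},\qquad d\in\mathbb R.
\end{equation}
The next lemma uses a supporting line of Ehrhard's concave function. We take
this device from \citet{GMRS}, who also credit R. van Handel.

\begin{lemma}\label{l:scale}
Fix $C,\gamma,s>0$. Let $H>0$ be an unbounded random variable such that
$\log H$ is a convex function of a centered Gaussian vector, and suppose that
$P(H>r)\le CAr^{-\gamma}$ for all $r>0$. Then, as $A\to0$, uniformly over all
such $H$ in all dimensions,
\[
P(H>s)=s^{-\gamma}P(H>1)+o(A).
\]
\end{lemma}

\begin{proof}
Put $q(v)=e^{\gamma v}P(H>e^v)/A\le C$. By symmetry it suffices to prove
$q(v+d)\ge q(v)-o(1)$ for fixed $v$ and $d$, along any sequence with $A\to0$.
We may assume that $q(v)$ stays above a positive constant. Write
$P(H>e^v)=\bar\Phi(z)$, so that $z\to\infty$. Ehrhard's function is finite near
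$v$, so there is $k\ge0$ with $P(H>e^{v+d})\ge\bar\Phi(z+kd)$ for all $d$. With
$\beta=k\lambda(z)$, \eqref{eq:mills} gives
\begin{equation}\label{eq:q}
q(v+d)\ge q(v)\exp\Big\{(\gamma-\beta)d-\frac{\beta^2d^2}{2\lambda(z)^2}\Big\}.
\end{equation}
For $d<0$ we may decrease $k$ first, so \eqref{eq:q} then also holds with any
smaller nonnegative value of $\beta$. Let $\varepsilon>0$. If
$\beta\le\gamma-\varepsilon$ along a subsequence, a large fixed $d$ contradicts
$q\le C$. If $\beta\ge\gamma+\varepsilon$ along a subsequence, replace $\beta$
by $\gamma+\varepsilon$; a very negative fixed $d$ gives the same
contradiction. Hence $\beta\to\gamma$, and \eqref{eq:q} proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:formula}}]
Take any sequence of $(n,w,t,\Sigma)$ with $A\to0$, with $n$ fixed if
$\gamma\ge1$. It suffices to prove \eqref{eq:formula} along a subsequence. Note
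that $\min_it/w_i\to\infty$. Constants $C$ may depend on $F$, and on $n$ if
$\gamma\ge1$. By \eqref{eq:crude} or a union bound,
$P(S>s)\le CAs^{-\gamma}$ for all $s>0$.

\emph{Step 1: a homogeneous limit.} Consider the measures
$\mu_A=A^{-1}\sum_iP\{(Y_i,S)\in\cdot\}$ on $\{(y,s):0<y\le s<\infty\}$. Their
first marginals are at most $\nu$, so along a subsequence they converge vaguely
to a measure $\mu$. For $0<y<s$ let $N_y=\#\{i:Y_i>y\}$ and
\[
G_A(y,s)=\mu_A\{(y,\infty)\times(0,s]\}=A^{-1}E\{N_y1(S\le s)\}\le y^{-\gamma}.
\]
Let a random set $I$ contain each index with probability $\delta$,
independently of the other indices and of $X$. Put
$H_I=\max\{S/s,\max_{i\in I}Y_i/y\}$. For $r>0$,
\[
P(H_I>r)-P(S>rs)=E\big[\{1-(1-\delta)^{N_{ry}}\}1(S\le rs)\big].
\]
Since $N_{ry}\le s/y$ on $\{S\le rs\}$, the right side lies between
$(1-\delta s/y)\delta AG_A(ry,rs)$ and $\delta AG_A(ry,rs)$. Now $\log H_I$ is
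convex and $S/s\le H_I\le S/y$. Lemma \ref{l:scale} therefore applies to $S/s$
and, uniformly in $I$, to $H_I$. Letting $A\to0$ and then $\delta\to0$ gives
\[
G_A(ry,rs)=r^{-\gamma}G_A(y,s)+o(1).
\]
The sets defining $G_A$ are relatively compact in our space. Outside countably
many values of $y$ and $s$, they and their dilates by $r$ are continuity sets
of $\mu$, and these sets determine $\mu$. Hence
$\mu(r\,\cdot)=r^{-\gamma}\mu$. In the coordinates $(y,\pi)$, $\pi=y/s$, this
means that $\mu=\nu\otimes m$ for a finite measure $m$ on $(0,1]$.

\emph{Step 2: general $F$.} Put $Z_i=w_iU_i^+/t$ and $Z=\sum_iZ_i$. When
$\gamma<1$, fix $\gamma'\in(\gamma,1)$. Potter's bounds
\citep[Section 1.5]{BGT} give, for small $A$,
\begin{equation}\label{eq:potter}
\begin{aligned}
P(Z_i>s)&\le Ca_is^{-\gamma'}&&(\gamma<1,\ 0<s\le1),\\
P(Z_i>s)&\le Ca_is^{1/2-\gamma}&&(\gamma\ge1,\ s\ge1).
\end{aligned}
\end{equation}
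We claim that for fixed $L,\varepsilon>0$,
\begin{equation}\label{eq:close}
P\Big(S\wedge Z\le L,\ \sum_i|Z_i-Y_i|>\varepsilon\Big)=o(A).
\end{equation}
By regular variation, $Y_i\wedge Z_i\le L$ eventually implies
$Y_i\vee Z_i\le2L$ for every $i$. If $n$ is fixed, \eqref{eq:g} and
monotonicity show that $Z_i-Y_i\to0$ uniformly on $\{Y_i\le2L\}$, so the event
is eventually empty. If $\gamma<1$, we use that $Y_i$ and $Z_i$ are both
nonincreasing in $p_i$. Dominated convergence gives, uniformly in $i$,
\[
E|Z_i\wedge2L-Y_i\wedge2L|=\int_0^{2L}|P(Z_i>s)-P(Y_i>s)|\,ds=o(a_i),
\]
and Markov's inequality proves \eqref{eq:close}. In particular,
$\limsup P(Z>s)/A\le Cs^{-\gamma}$.

Let $\varphi$ be Lipschitz with support in $[1/L,L]^2$. The sum
$\sum_i\{\varphi(Z_i,Z)-\varphi(Y_i,S)\}$ has at most $2L^2$ nonzero terms. It
vanishes unless $S\wedge Z\le L$ and $S\vee Z\ge1/L$, and the latter event has
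probability $O(A)$. By \eqref{eq:close}, its expectation is $o(A)$. Thus
$\tilde\mu_A=A^{-1}\sum_iP\{(Z_i,Z)\in\cdot\}$ also converges vaguely to $\mu$.

\emph{Step 3: the two sides of the formula.} For fixed $r\ge1$ we claim that
\begin{align}
\frac{P(Z>r)}A&=\int\frac ys\,1(s>r)\,d\tilde\mu_A
\ \longrightarrow\ r^{-\gamma}\int\pi^{1-\gamma}\,dm,\label{eq:side1}\\
\frac1A\sum_iE\{\pi_i^{1-\gamma}1(Z_i>1)\}
&=\int\Big(\frac ys\Big)^{1-\gamma}1(y>1)\,d\tilde\mu_A
\ \longrightarrow\ \int\pi^{1-\gamma}\,dm.\label{eq:side2}
\end{align}
The stated limits are the integrals against $\nu\otimes m$, which gives no mass
to the discontinuities. It remains to check that the regions $s>L$ and
$y\le\delta$ contribute little, in the limit, when $L$ is large and $\delta$ is
small.

In \eqref{eq:side1}, the region $s>L\ge r$ contributes $P(Z>L)/A$. The region
$y\le\delta$ contributes at most
$A^{-1}\sum_iE(Z_i\wedge\delta)\le C\delta^{1-\gamma'}$ if $\gamma<1$, and at
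most $n\delta P(Z>1)/A$ if $\gamma\ge1$. In \eqref{eq:side2} only $s>L$
matters. If $\gamma<1$, it contributes at most
$L^{-(1-\gamma)/2}+A^{-1}\sum_iP(Z_i>\sqrt L)$. If $\gamma\ge1$ and $L\ge n$,
it contributes at most $nA^{-1}E\{Z^{\gamma-1}1(Z>L)\}\le CL^{-1/2}$, by
\eqref{eq:potter} and a union bound. This proves both limits.

\emph{Step 4: negative terms.} Put $Z^-=\sum_jw_jU_j^-/t$, so that
$T/t=Z-Z^-$. Given $X_i=x$ with $|x|\ge2$, the law of $X_j$ has density at most
$1$ on $[-1/2,1/2]$. Indeed, either $|\rho_{ij}|\le1/2$ and its variance is at
least $3/4$, or its mean is at least $1$ in absolute value. So for every $u$,
the conditional probability of $\{|X_j|\le u\}$ is at most a constant times the
unconditional one. Since $U_j^-$ is nonincreasing in $|X_j|$, (A3) gives
$P(U_j^->s\mid X_i=x)\le C\bar F(s)$ for all $s>0$. By \eqref{eq:potter} and
the argument of \eqref{eq:crude}, or by a union bound if $n$ is fixed,
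$P(Z^->\varepsilon\mid X_i=x)=O(A)$ uniformly in $i$ and $|x|\ge2$.

For fixed $\delta>0$, the event $Z_i>\delta$ eventually forces $|X_i|\ge2$.
Hence
\[
P(Z>1,\,Z^->\varepsilon)\le P(Z>1,\,\max_iZ_i\le\delta)+O(A^2).
\]
The first term on the right is at most $CA\delta^{1-\gamma'}$ if $\gamma<1$,
and is zero if $\delta\le1/n$. So the left side is $o(A)$, and
\[
P(Z>1+\varepsilon)-o(A)\le P(T>t)\le P(Z>1).
\]
Letting $\varepsilon\to0$ in \eqref{eq:side1}, we conclude that
\begin{equation}\label{eq:pos}
P(T>t)=P(Z>1)+o(A).
\end{equation}
Now \eqref{eq:formula} follows from \eqref{eq:side1} and \eqref{eq:side2}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:range}}]
Define $u$ by $2\bar\Phi(u)=\bar F(t)=t^{-\gamma+o(1)}$. In both cases
$A\to0$. Consider $X_j'=\sqrt\rho\,\xi_0+\sqrt{1-\rho}\,\xi_j$ with independent
standard normal $\xi_j$. Given $X_1'>u$, we have
$\xi_0=\sqrt\rho\,u+O_P(1)$. Given also $\xi_0$, the other coordinates exceed
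$u$ independently, each with probability
$\bar\Phi(\sqrt{1-\rho}\,u+O_P(1))=t^{-\gamma(1-\rho)+o_P(1)}$.

If $\theta>\gamma(1-\rho)$, the number of other exceedances tends to infinity
in probability, while $U_1/t=O_P(1)$. The case $X_1'<-u$ is symmetric. So
$\pi_1\to0$ given $U_1>t$, and \eqref{eq:formula} gives $P(T>t)=o(A)$.

If $\theta<\gamma(1-\rho)$, then with conditional probability tending to one
there is no other exceedance among $2n$ coordinates. So
$P(\max_{j\le2n}X_j'>u)\ge(1-o(1))A$. The $2n$ variables $\pm X_i$ have
correlations at most $\rho$. Slepian's inequality gives
$P(Z>1)\ge P(\max_i|X_i|>u)\ge(1-o(1))A$. Combine this with \eqref{eq:pos} and
the upper bound in Theorem \ref{t:formula}.
\end{proof}

\subsection{Proof of Theorem \ref{t:ideal}}

\begin{proof}
\emph{Case $\gamma<1$.} Regular variation gives $\bar F(g(p))\sim p$ as
$p\to0$. Taking $n=1$ shows that
$\liminf\operatorname{size}(\alpha)/\alpha\ge1$. Fix $\varepsilon>0$ and put
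$t=g((1+\varepsilon)\alpha/n)$, so that $A\sim(1+\varepsilon)\alpha$ uniformly
in $n$. Under independence, conditioning on $Z_i>1$ does not affect
$\sum_{j\ne i}Z_j$, which tends to $0$ in probability. So $\pi_i\to1$, and
Theorem \ref{t:formula} gives $P_I(T>t)\sim A$. Therefore $t_{\alpha,n}\ge t$
for all $n$ once $\alpha$ is small. Theorem \ref{t:formula} now gives
$\operatorname{size}(\alpha)\le(1+\varepsilon+o(1))\alpha$.

\emph{Case $\gamma>1$.} For fixed $n$ we have
$n\bar F(t_{\alpha,n})\sim\alpha$. When all $X_i$ are equal, the size is
$\bar F(t_{\alpha,n}/n)\sim n^{\gamma-1}\alpha$, and $n$ is arbitrary.

\emph{Case $\gamma=1$.} Fix $\alpha$, let $n\to\infty$, and put $b_n=g(1/n)$.
Let $T$ be the statistic under independence. By (A3) and Karamata's theorem,
the terms with $|U_i|\le b_n$ have a sum with variance $O(b_n^2)$. The other
terms are $O_P(1)$ in number and $O_P(b_n)$ in size. So $T/b_n$ is tight after
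centering, and $T-t_{\alpha,n}=O_P(b_n)$.

Let $u=\sqrt{2\log n}$ and $\rho=1/(4u^2)$. Let $p_i'$ and $T'$ be computed from
$X_i'=\sqrt\rho\,\xi_0+\sqrt{1-\rho}\,\xi_i$, and condition on $\xi_0=z$ with
$|z|\ge2$. The $|X_i'|$ are then independent. Their density relative to the
half-normal law is
\[
\ell(x)=\frac1{\sqrt{1-\rho}}\exp\Big\{-\frac{\rho(x^2+z^2)}{2(1-\rho)}\Big\}
\cosh\frac{\sqrt\rho\,xz}{1-\rho}.
\]
Since $2\tanh(2s)\ge s$ on $[0,1]$, $\ell$ is nondecreasing on $[0,2u]$. If
$x/u\to1$, then $\ell(x)\to e^{-1/8}\cosh(z/2)>1.3$.

Condition both samples to lie in $[-2u,2u]$, which changes their laws by $o(1)$
in total variation. Let $G$ and $G'$ be the resulting distribution functions of
$p_i$ and $p_i'$. Monotonicity of $\ell$ gives $G'\ge G$. For fixed $L>1$,
large $n$ and $1\le nv\le L$, we also have
$G'(0.8v)\ge1.3\{0.8v-p(2u)\}\ge v\ge G(v)$. Under the quantile coupling,
$p_i'\le p_i$ always, and $p_i'\le0.8p_i$ when $1\le np_i\le L$. By regular
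variation of $g$, for large $n$,
\[
\frac{T'-T}{b_n}\ge\frac15\sum_i\frac{1(1\le np_i\le L)}{np_i}.
\]
The last sum has mean $\log L+o(1)$ and variance at most $1+o(1)$. As $L$ is
arbitrary, $(T'-T)/b_n\to\infty$ in probability. Hence
$P(T'>t_{\alpha,n}\mid\xi_0=z)\to1$. Fatou's lemma gives
$\operatorname{size}(\alpha)\ge P(|\xi_0|\ge2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:pair}}

\begin{proof}
Write $a=\bar F(t)=2\bar\Phi(u)$. We use the scaling of \citet{HR},
$\rho=1-\sigma^2/u^2$, with $\sigma$ chosen below. Draw $z\sim N(0,1)$ and let
$P_z=N(\sqrt\rho\,z,1-\rho)$. Say that $x$ has type 1 if $g(p(x))>t$, type 2 if
$t/2<g(p(x))\le t$, and type 0 otherwise. Let $q_1$ and $q_2$ be the
$P_z$-probabilities of types 1 and 2, and let $q=q_1+q_2$.

If $nq>1$, draw the $X_i$ independently from $P_z$. Otherwise, first draw their
types as follows, with all unnamed coordinates of type 0.
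\begin{center}
\begin{tabular}{ll}
\hline
configuration & probability\\
\hline
all coordinates of type 1 & $q_1^2$\\
$i$ of type 1 and $j$ of type 2, for each $i\ne j$ & $q_1q_2$\\
$i$ and $j$ of type 2, for each $i<j$ & $q_2^2$\\
$i$ of type 1, for each $i$ & $q_1\{1-q_1-(n-1)q_2\}$\\
$i$ of type 2, for each $i$ & $q_2\{1-(n-1)q\}$\\
\hline
\end{tabular}
\end{center}
These numbers are nonnegative, with total at most $nq\le1$. The remaining
probability goes to the configuration in which every type is 0. Each coordinate
has type $k\in\{1,2\}$ with probability $q_k$, and the types are pairwise
independent. Given the types, draw the $X_i$ independently from $P_z$
conditioned on their types. Given $z$, every pair has law $P_z\otimes P_z$. So
every pair is standard bivariate normal with correlation $\rho$.

One coordinate of type 1, or two of type 2, force $T>t$. Therefore
\begin{equation}\label{eq:pair}
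P(T>t\mid z)\ge nq_1-nq_1^2+\binom n2q_2^2-2n^3q^3,
\end{equation}
where the last term makes the right side nonpositive when $nq>1$.

We have $Eq_1=a$. Substitute $\sqrt\rho\,|z|=u+s/u$ and let $t\to\infty$. The
density of $s$, divided by $a$, tends to $e^{-s-\sigma^2/2}$ and is at most
$Ce^{-s}$. With $d=\gamma\log2$, we have $q_1\to\Phi(s/\sigma)$,
$q\to\Phi((s+d)/\sigma)$ and eventually $q\le2\Phi((s+2d)/\sigma)$. Dominated
convergence gives, for $k=2,3$,
\[
\frac{Eq_1^k}a\to e^{-\sigma^2/2}I_k,\qquad
\frac{Eq^k}a\to2^\gamma e^{-\sigma^2/2}I_k,\qquad
I_k=\int_{\mathbb R}\Phi(s/\sigma)^ke^{-s}\,ds .
\]
Since $\|q_2\|_2\ge\|q\|_2-\|q_1\|_2$, \eqref{eq:pair} yields
\[
e^{\sigma^2/2}\liminf_{t\to\infty}\frac{P(T>t)-na}a
\ge\Big\{\binom n2(2^{\gamma/2}-1)^2-n\Big\}I_2-2^{1+\gamma}n^3I_3 .
\]
Fix $n$ so that the coefficient of $I_2$ is positive. We have
$I_k=E\exp(-\sigma\max_{j\le k}\xi_j)$ for independent standard normal $\xi_j$.
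A maximum is at least the average, so $I_3\le e^{\sigma^2/6}$. Also
$I_2=e^{\sigma^2/4}Ee^{-\sigma|\xi_1-\xi_2|/2}$ is of order
$e^{\sigma^2/4}/\sigma$. The right side is therefore positive for large
$\sigma$.
\end{proof}

\section{Results for the Pareto methods}

For $g(p)=p^{-\eta}$ we may assume $A<1$. Then $a_i=(w_i/t)^\gamma$ and
$T/t=S$.

\subsection{Proof of Proposition \ref{p:all}}

\begin{proof}
On $[0,1]$ define the increasing function
\[
h(v)=v^\gamma\int_0^v\frac{s^{-\gamma}}{1+s}\,ds
=v\int_0^1\frac{s^{-\gamma}}{1+vs}\,ds .
\]
It satisfies $vh'(v)-\gamma h(v)=v/(1+v)$. Since $(1+v)/(1+vs)\le2/(1+s)$,
condition \eqref{eq:g0} gives $\gamma h(v)\le v/(1+v)$. Put
\[
\chi_i=1(Y_i>1)+Y_ih'(J_i)\,1(Y_i<1<S)-\gamma h(J_i).
\]
If $S\le1$, then $\chi_i=0$. If $Y_i<1<S$, then $0<J_i\le Y_i$, and so
\[
\chi_i\ge\frac{Y_i}{J_i}\{J_ih'(J_i)-\gamma h(J_i)\}=\frac{Y_i}{1+J_i}.
\]
If $Y_i>1$, then $\chi_i\ge1/(1+J_i)$. On $\{S>1\}$ we have
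$1+J_i\le\sum_j(Y_j\wedge1)$. Hence $\sum_i\chi_i\ge1(S>1)$ almost surely.

By Anderson's inequality, the conditional law of $R_i$ given $Y_i=y$ is
stochastically nondecreasing in $y$. Write $J_i=J(Y_i,R_i)$ and
$\Lambda(y)=E\{h(J(y,R_i))\mid Y_i=y\}$. For $y'>y$,
\[
\Lambda(y')\ge E\{h(J(y',R_i))\mid Y_i=y\}\ge\Lambda(y).
\]
By Fatou's lemma, $\Lambda'(y)\ge E\{h'(J_i)1(y<1<S)\mid Y_i=y\}$ almost
everywhere. Lemma \ref{l:parts} gives $E\chi_i\le a_i$, so $P(S>1)\le A$.

Finally, the left side of \eqref{eq:g0} increases with $\gamma$. Since
$1/(1+s)\le1-s+s^2-s^3/2$ on $[0,1]$, its value at $\gamma=0.39$ is at most
$0.39\,(1/0.61-1/1.61+1/2.61-1/7.22)<0.493$. As $1/2.57<0.39$, the condition
holds for all $\eta\ge2.57$.
\end{proof}

\subsection{Proof of Proposition \ref{p:explicit}}

\begin{proof}
Put $Q(v)=P(\gamma\log S>v)$, $\sigma=1/(\eta-1)$, $z=\Phi^{-1}(1-\alpha)$ and
$\lambda=\lambda_\alpha$. Let $\zeta=b-\sigma\mathcal E$, where $b\in\mathbb R$
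and $\mathcal E$ is standard exponential. With $s=e^{\eta b}$, the bound on
$E\{(S/s)\wedge1\}$ in \eqref{eq:crude} reads
$\int_{-\infty}^b\eta e^{\eta(v-b)}Q(v)\,dv\le Ae^{-b}\eta\sigma$. Equivalently,
\[
E\{e^\zeta Q(\zeta)\}\le A .
\]
Suppose that $Q(0)>\alpha$. At $X=0$ we have $S=\sum_ia_i^\eta<1$, so $0<Q<1$
near $0$. By Ehrhard's inequality there is $k\ge0$ with $Q(v)>\bar\Phi(z+kv)$
for all $v$.

If $k\le1/\lambda$, take $b=\sigma$, so that $E\zeta=0$ and
$E\zeta^2=\sigma^2$. By \eqref{eq:mills} and Jensen's inequality,
$A>\alpha\exp\{-\sigma^2/(2\lambda^2)\}$. If $k>1/\lambda$, take $b=0$. Then
$\zeta\le0$ and $E\zeta^2=2\sigma^2$, and
\[
Q(\zeta)>\bar\Phi(z+\zeta/\lambda)
\ge\alpha\exp\{-\zeta-\zeta^2/(2\lambda^2)\}.
\]
Jensen's inequality gives $A>\alpha\exp(-\sigma^2/\lambda^2)$. Both cases
contradict the assumption on $A$.
\end{proof}

\end{document}
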